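# A short proof that strong compactness does not imply the 2-stationarity of $\mathcal P_\kappa\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Torres constructed a model with a strongly compact cardinal $\kappa$ such that $\mathcal P_\kappa\lambda$ is not 2-stationary for any $\lambda>\kappa$. We show that it suffices to add one Cohen subset to each measurable cardinal below $\kappa$, by an Easton product. The proof uses only textbook facts. A small modification removes all hypotheses other than the supercompactness of $\kappa$.

## 1. Introduction

Let $\mu$ be weakly inaccessible and let $x\supseteq\mu$. A set $S\subseteq\mathcal P_\mu x$ is *1-stationary* if for every unbounded $C\subseteq\mathcal P_\mu x$ there is $y\in S$ such that $\alpha=y\cap\mu$ is weakly inaccessible and $C\cap\mathcal P_\alpha y$ is unbounded in $\mathcal P_\alpha y$.

A set $T\subseteq\mathcal P_\kappa\lambda$ *reflects at* $x\in\mathcal P_\kappa\lambda$ if $\mu=x\cap\kappa$ is weakly inaccessible and $T\cap\mathcal P_\mu x$ is 1-stationary in $\mathcal P_\mu x$. The set $\mathcal P_\kappa\lambda$ is *2-stationary* (in itself) if it is 1-stationary and each of its 1-stationary subsets reflects at some point.

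These notions were studied by Cody, Lambie-Hanson and Zhang [2] and by Torres [10], who obtained 2-stationarity, and its higher analogues, from supercompactness. Sakai and Torres showed that strong compactness is not enough.

**Theorem 1** (Sakai–Torres [9]). *Assume GCH, that $\kappa$ is supercompact, and that there is no measurable cardinal above $\kappa$. Then there is a forcing extension in which*

*(I) $\kappa$ is strongly compact;*

*(II) $\mathcal P_\kappa\lambda$ is not 2-stationary for any cardinal $\lambda>\kappa$.*

Their proof, the only previous one I know of, has four parts:

1. A forcing of Apter and Cummings adds a partial square sequence while preserving supercompactness.
2. An Easton iteration of a forcing of Shioya destroys the remaining reflection of $\{x\in\mathcal P_\kappa\kappa^+:\operatorname{ot}(x)=(x\cap\kappa)^+\}$.
3. A term-forcing argument preserves strong compactness.
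4. Analogues of Menas' theorem transfer the conclusion from $\kappa^+$ to all $\lambda>\kappa$.

**What is new.** We prove Theorem 1 with a single product of Cohen forcings and a different counterexample to reflection. The counterexample consists of the ground-model elementary submodels of $H_{\kappa^+}$ whose traces on their intersection $\alpha$ with $\kappa$ give all of $\mathcal P(\alpha)$. Reflection at $x$ makes $x\cap\kappa$ measurable in the ground model, while a Cohen subset of $x\cap\kappa$ prevents reflection at $x$.

This eliminates partial squares and Shioya's forcing. The argument treats every $\lambda$ directly, so no Menas-type theorem is needed. Since the forcing is a product, term forcing is not needed either. Sections 2–4 contain the whole proof and use no lemma of [9]. Section 5 adds the following strengthening.

**Theorem 2.** *If $\kappa$ is supercompact, then (I) and (II) hold in some set-forcing extension.*

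**Credit.** The plan of confining reflection to measurable cardinals and then forcing at those cardinals comes from [9], which builds on work of Krueger and of Sakai. The composition of two ultrapowers in Section 3 is Magidor's idea; see [1] and [3, §22]. Submodels of the kind used in Section 4 occur in Magidor's characterization of supercompactness [8] and in Jensen's notion of subcompactness. The use of a new set whose initial segments are old is familiar from Hamkins [4]. The last step of Lemma 3 is a standard small-forcing argument in the style of Lévy and Solovay [7].

## 2. The forcing

A poset is *$\gamma$-closed* if every descending sequence of length less than $\gamma$ has a lower bound. Besides the basic theory of ultrapowers, we use the following textbook facts [3, 5]. Here $\gamma$ is regular and uncountable.

* **Product lemma.** $G\times H$ is generic over $N$ if and only if $H$ is generic over $N$ and $G$ is generic over $N[H]$.
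* **Easton's lemma.** If $G\times H$ is generic for the product of a $\gamma$-c.c. poset and a $\gamma$-closed poset, then every sequence of ordinals of length less than $\gamma$ in $V[G\times H]$ lies in $V[G]$.
* **Covering.** In a $\gamma$-c.c. extension, let $c$ be a function with domain in $V$ whose values are sets of ordinals of size less than $\gamma$. Then some $F\in V$ satisfies $c(z)\subseteq F(z)$ and $|F(z)|^V<\gamma$ for all $z$.
* **Lifting.** An elementary $\ell:V\to N$ extends to an elementary map $V[G]\to N[G']$ whenever $G$ is $\mathbb P$-generic over $V$, $G'$ is $\ell(\mathbb P)$-generic over $N$, and $\ell[G]\subseteq G'$.
* Every measurable cardinal carries a normal measure concentrating on non-measurable cardinals.

For a set $A$ of inaccessible cardinals, let $\mathbb E(A)$ be the Easton product of the Cohen forcings $2^{<\alpha}$, $\alpha\in A$. A condition is a function $p$ such that $\operatorname{dom}p\subseteq A$, $p(\alpha)\in2^{<\alpha}$, and $\operatorname{dom}p\cap\gamma$ is bounded in $\gamma$ for every inaccessible $\gamma$. The order is coordinatewise extension.

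A partition of $A$ factors $\mathbb E(A)$ as a product. If $\gamma$ is regular and $A\cap\gamma=\emptyset$, then $\mathbb E(A)$ is $\gamma$-closed. If $\gamma$ is inaccessible and $A\subseteq\gamma$, then $\mathbb E(A)\subseteq V_\gamma$.

If moreover $\gamma$ is Mahlo, then $\mathbb E(A)$ is $\gamma$-c.c. Indeed, given conditions $p_\beta$ for $\beta<\gamma$, Fodor's lemma makes $p_\beta{\restriction}\beta$ constant on a stationary set of inaccessibles. For $\beta<\beta'$ in this set with $\operatorname{dom}p_\beta\subseteq\beta'$, the conditions $p_\beta$ and $p_{\beta'}$ are compatible.

Assume the hypotheses of Theorem 1. Put
$$B=\{\alpha<\kappa:\alpha\text{ is measurable}\},\qquad \mathbb P=\mathbb E(B),$$
and let $G$ be $\mathbb P$-generic over $V$. Write $\mathbb P_\alpha=\mathbb E(B\cap\alpha)$ and $G_\alpha=G\cap\mathbb P_\alpha$. We record three properties of $V[G]$.

**(a)** If $\alpha\le\kappa$ is Mahlo in $V$, then every set of ordinals of order type less than $\alpha$ in $V[G]$ is contained in a ground-model set of size less than $\alpha$. This follows from Easton's lemma and covering. In particular $\alpha$ stays regular. So $\kappa$ and the members of $B$, being Mahlo limits of Mahlo cardinals, stay weakly inaccessible.

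**(b)** If $\mu<\kappa$ is inaccessible in $V$ and $\mu\notin B$, then every subset of $\mathcal P(\mu)^V$ in $V[G]$ lies in $V[G_\mu]$. This is Easton's lemma with $\gamma=(2^\mu)^+$.

**(c)** If $\mu\in B$, then the Cohen subset of $\mu$ added by $G$ is not in $V$, but all its proper initial segments are.

## 3. Strong compactness

**Lemma 1.** *$\kappa$ is strongly compact in $V[G]$.*

*Proof.* Fix a regular $\lambda>\kappa$, and let $j:V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa\lambda$. Since $M$ is closed under $\lambda$-sequences and there is no measurable above $\kappa$, we have $j(B)\cap(\lambda+1)=B\cup\{\kappa\}$. Thus
$$j(\mathbb P)=\mathbb Q\times\mathbb R,$$
where $\mathbb Q=\mathbb E(B\cup\{\kappa\})$ has size $\kappa$, and $\mathbb R$ is $\lambda^+$-closed in $M$, hence in $V$. The subsets of $j(\mathbb P)$ in $M$ are represented by functions $\mathcal P_\kappa\lambda\to\mathcal P(\mathbb P)$, so there are at most $2^\lambda=\lambda^+$ of them. Meeting dense sets one at a time, build $H\in V$ which is $\mathbb R$-generic over $M$.

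Next let $k:V\to W$ be the ultrapower by a normal measure on $\kappa$ that does not contain $B$. Then $k(B)\cap(\kappa+1)=B$, so
$$k(\mathbb Q)=\mathbb P\times\mathbb S,$$
where $\mathbb S$ is $\kappa^+$-closed in $W$, hence in $V$. There are at most $(2^\kappa)^\kappa=\kappa^+$ subsets of $k(\mathbb Q)$ in $W$. So we can likewise build $K\in V$ which is $\mathbb S$-generic over $W$.

Let $N=k(M)\subseteq W$ be the image of the definable class $M$, and let $\ell=k\circ j:V\to N$. In $N$,
$$\ell(\mathbb P)=\mathbb P\times\mathbb S\times k(\mathbb R).$$
By elementarity, $k(H)$ is generic over $N$. Also $K$ is generic over $W\supseteq N[k(H)]$, and $G$ is generic over $V\supseteq N[k(H)][K]$. By the product lemma, $G'=G\times K\times k(H)$ is generic over $N$. Since $\ell$ fixes every condition of $\mathbb P$, it lifts in $V[G]$ to $\ell:V[G]\to N[G']$, with critical point $\kappa$.

The set $s=k(j[\lambda])\in N$ satisfies $\ell[\lambda]\subseteq s\subseteq\ell(\lambda)$ and $|s|^N=k(\lambda)<\ell(\kappa)$. Hence $\{Z\subseteq\mathcal P_\kappa\lambda:s\in\ell(Z)\}$ is a fine $\kappa$-complete ultrafilter in $V[G]$. As $\lambda$ can be arbitrarily large, $\kappa$ is strongly compact. ∎

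## 4. A 1-stationary set that reflects nowhere

Let $\lambda>\kappa$ be any cardinal of $V[G]$. In $V$, let $\mathcal H=H_{\kappa^+}$ and fix a surjection $e:\lambda\to\mathcal H$, using $2^\kappa=\kappa^+\le\lambda$. Still **in $V$**, define $T$ to be the set of all $x\in\mathcal P_\kappa\lambda$ such that, writing $\alpha=x\cap\kappa$:

* (T1) $\alpha\in B$;
* (T2) $e[x]\prec\mathcal H$ and $e[x]\cap\kappa=\alpha$;
* (T3) every subset of $\alpha$ equals $e(\xi)\cap\alpha$ for some $\xi\in x$.

**Lemma 2.** *$T$ is 1-stationary in $V[G]$.*

*Proof.* In $V[G]$, let $C\subseteq\mathcal P_\kappa\lambda$ be unbounded. For each $z\in(\mathcal P_\kappa\lambda)^V$ choose $c(z)\in C$ with $z\subseteq c(z)$. By covering, there is in $V$ a function $F:\mathcal P_\kappa\lambda\to\mathcal P_\kappa\lambda$ with $c(z)\subseteq F(z)$ for all $z$.

In $V$, let $j:V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa\lambda$. Then $j[\lambda]\in j(T)$, because:

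* $j[\lambda]\cap j(\kappa)=\kappa\in j(B)$;
* $j(e)[j[\lambda]]=j[\mathcal H]\prec j(\mathcal H)$, and $j[\mathcal H]\cap j(\kappa)=\kappa$;
* $b=j(b)\cap\kappa$ for every $b\subseteq\kappa$.

Moreover $\mathcal P_\kappa j[\lambda]$ is closed under $j(F)$. Its elements have the form $j[z]=j(z)$ with $z\in\mathcal P_\kappa\lambda$, and $j(F)(j(z))=j[F(z)]$. By elementarity there is $x\in T$ such that $(\mathcal P_\alpha x)^V$ is closed under $F$, where $\alpha=x\cap\kappa$.

Return to $V[G]$. By (a), $\alpha$ is weakly inaccessible, and each $w\in\mathcal P_\alpha x$ is contained in some $z\in(\mathcal P_\alpha x)^V$. Then $w\subseteq c(z)\subseteq F(z)\in\mathcal P_\alpha x$. So $C\cap\mathcal P_\alpha x$ is unbounded in $\mathcal P_\alpha x$. ∎

**Lemma 3.** *In $V[G]$, the set $T$ reflects at no point.*

*Proof.* Suppose $T$ reflects at $x$. Put $\mu=x\cap\kappa$ and $X=e[x]$. We do not assume that $x\in V$. We use 1-stationarity only through the following consequence.

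$(*)$ For every $z\in\mathcal P_\mu x$ and every $d:x\to x$, some $y\in T\cap\mathcal P_\mu x$ includes $z$ and is closed under $d$.

Indeed, the supersets of $z$ closed under $d$ are unbounded in $\mathcal P_\mu x$, so some $y\in T\cap\mathcal P_\mu x$ is a nonempty union of such sets.

In particular, $T\cap\mathcal P_\mu x$ is directed and has union $x$. By (T2), $X\prec\mathcal H$ and $X\cap\kappa=\mu$. By (T1), $\mu$ is a limit of members of $B$. Being regular, $\mu$ is inaccessible in $V$.

*Step 1. If $b\subseteq\mu$ is in $V[G]$ and all its proper initial segments are in $V$, then $b=A\cap\mu$ for some $A\in X$.*

Otherwise, for each $\xi\in x$ choose $d(\xi)<\mu$ at which $b$ and $e(\xi)\cap\mu$ differ. By $(*)$, take $y\in T\cap\mathcal P_\mu x$ closed under $d$, and put $\alpha=y\cap\kappa<\mu$. Since $b\cap\alpha\in V$, (T3) gives $\xi\in y$ with $b\cap\alpha=e(\xi)\cap\alpha$. But $d(\xi)\in y\cap\kappa=\alpha$, a contradiction. This proves Step 1.

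Since $X\subseteq V$, every such $b$ lies in $V$. By (c), therefore, $\mu\notin B$. We reach a contradiction by showing that $\mu$ is measurable in $V$.

*Step 2. Deriving a measure.*

Let $\pi:\bar X\to\mathcal H$ be the inverse of the transitive collapse of $X$. As $\kappa$ is the largest cardinal of $\mathcal H$, it belongs to $X$. So $\pi$ has critical point $\mu$ and $\pi(\mu)=\kappa$. For $A\in X$, the set $A\cap\kappa\in X$ collapses to $A\cap\mu$. Thus Step 1 gives $\mathcal P(\mu)^V\subseteq\bar X$, and
$$U=\{a\in\mathcal P(\mu)^V:\mu\in\pi(a)\}$$
is a nonprincipal ultrafilter on $\mathcal P(\mu)^V$.

Let $\vec a=\langle a_i:i<\gamma\rangle\in V$ be a sequence of subsets of $\mu$, with $\gamma\le\mu$. Gödel pairing codes $\vec a$ by a single subset of $\mu$, so $\vec a\in\bar X$. Also $\pi(\vec a)_i=\pi(a_i)$ for $i<\gamma$. This has two consequences.

* If $\gamma<\mu$, then $\pi(\bigcap_{i<\gamma}a_i)=\bigcap_{i<\gamma}\pi(a_i)$. So $U$ is $\mu$-complete for sequences in $V$.
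* Since $\pi(\vec a)\in\mathcal H\subseteq V$, the set $\{i<\gamma:a_i\in U\}=\{i<\gamma:\mu\in\pi(\vec a)_i\}$ is in $V$. So $U\cap Z\in V$ whenever $Z\in V$ and $|Z|^V\le\mu$.

*Step 3. $U\in V$.*

Since $\mu\notin B$, (b) gives a $\mathbb P_\mu$-name $\dot U$ for $U$. In $V$, for each $p\in\mathbb P_\mu$ choose, if possible, a set $a_p\subseteq\mu$ such that $p$ does not decide "$a_p\in\dot U$". Let $Z$ be the set of the chosen $a_p$.

Then $|Z|^V\le|\mathbb P_\mu|^V\le\mu$, so $Y=U\cap Z$ is in $V$. Some $p\in G_\mu$ forces $\dot U\cap\check Z=\check Y$. For this $p$, no $a_p$ can have been chosen. Hence $p$ decides "$a\in\dot U$" for every $a\in\mathcal P(\mu)^V$, and so $U\in V$.

Thus $\mu$ is measurable in $V$, contradicting $\mu\notin B$. ∎

Lemma 1 gives (I), and Lemmas 2 and 3 give (II). **This proves Theorem 1.**

## 5. Removing the side hypotheses

We use two results of Laver [6] about a supercompact cardinal $\kappa$. First, a set forcing makes its supercompactness indestructible by $\kappa$-directed closed forcing. Second, there is $f:\kappa\to\kappa$ such that, for every cardinal $\theta\ge\kappa$, the ultrapower map $j$ of some normal fine measure on $\mathcal P_\kappa\theta$ satisfies $j(f)(\kappa)=\theta$.

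*Proof of Theorem 2.* After making $\kappa$ indestructible and adding a Cohen subset of $\kappa^+$, we may assume that $2^\kappa=\kappa^+$. Fix $f$ as above and redefine
$$B=\{\alpha<\kappa:\alpha\text{ is measurable and }f[\alpha]\subseteq\alpha\}.$$
Let $G$ be generic for $\mathbb P=\mathbb E(B)$.

Section 4 used GCH only at $\kappa$, and it did not use the absence of measurables above $\kappa$. It used three properties of $B$:

* its members are measurable;
* $\kappa\in j(B)$ for every $\lambda$-supercompactness embedding $j$ with $\lambda>\kappa$;
* every measurable limit point of $B$ below $\kappa$ belongs to $B$.

All three still hold, so (II) holds in $V[G]$.

For (I), fix $\lambda>\kappa$ with $\lambda^\kappa=\lambda$ and put $\theta=2^\lambda$, both computed in $V$. Choose a $\theta$-supercompactness ultrapower $j:V\to M$ with $j(f)(\kappa)=\theta$. No ordinal in $(\kappa,\theta]$ is closed under $j(f)$. So $j(\mathbb P)=\mathbb Q\times\mathbb R$ as in Lemma 1, now with $\mathbb R$ being $\theta^+$-closed in $V$.

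Instead of building $H$, force with $\mathbb R$ over $V[G]$ to obtain it. Then $H$ is generic over $M$, and $G$ is generic over $V[H]$. The model $V[H]$ has no new $\theta$-sequences of ordinals. Hence in $V[H]$ we still have $2^\kappa=\kappa^+$, the posets $\mathbb P$ and $\mathbb Q$ satisfy the same definitions, and $\kappa$ carries a normal measure not containing $B$.

Now carry out the rest of the proof of Lemma 1 with $k:V[H]\to W$ and $K\in V[H]$, treating $V$ and $M$ as classes of $V[H]$. In $V[G][H]$ it yields a lift of $\ell=k\circ j$ to $V[G]$. From this lift we derive a fine ultrafilter on the algebra $\mathcal P(\mathcal P_\kappa\lambda)^{V[G]}$ which is $\kappa$-complete for sequences in $V[G]$.

Since $|\mathbb P|=\kappa$, counting nice names shows that this algebra has size at most $\theta$ in $V[G]$. By Easton's lemma with $\gamma=\theta^+$, the ultrafilter belongs to $V[G]$. As $\lambda$ can be arbitrarily large, $\kappa$ is strongly compact in $V[G]$. ∎
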